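\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mI}{\mathcal{I}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\ro}{RO}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Interpreting sequences of homeomorphisms]{A short, dimension-free interpretation of hereditarily sequential sets of homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koberda and de la Nuez Gonz\'alez proved that the homeomorphism group of a compact manifold interprets its hereditarily sequential sets, uniformly for manifolds of bounded dimension. We give a short proof which also removes the bound on the dimension. Four homeomorphisms suffice to define a dense sequence of points, and relative to this sequence every homeomorphism is coded by a function from $\N$ to $\N$. We also give a short proof of the background interpretability results, so that the only non-elementary ingredient is Rubin's formula for inclusion of supports.
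\end{abstract}

\maketitle

\section{Introduction}

Fix a compact, connected topological manifold $M$ of dimension $d\geq 1$, possibly with boundary, and a group
\[\Homeo_0(M)\leq\mH\leq\Homeo(M),\]
where $\Homeo_0(M)$ is the identity component of $\Homeo(M)$. This paper concerns the expressive power of $\mH$ in the first order language of groups. Building on work of Rubin~\cite{Rubin89,Rubin96}, Kim, Koberda and de la Nuez Gonz\'alez~\cite{KKN} showed that $\mH$ interprets the points of $M$ and second order arithmetic. Koberda and de la Nuez Gonz\'alez~\cite{KN} then showed that one can quantify in $\mH$ over arbitrary sequences of homeomorphisms, and hence over countable subgroups of $\Homeo(M)$. Our aim is to simplify the proof of the latter theorem.

\subsection{Main results}

Let $\HS_0(M)=\Homeo(M)$, and let $\HS_{i+1}(M)$ be the set of sequences in $\HS_i(M)$ indexed by $\N=\{0,1,\ldots\}$. The disjoint union $\HS(M)$ of these sets is the collection of \emph{hereditarily sequential sets}. We write $\ro(M)$ for the algebra of regular open subsets of $M$. The \emph{extended support} $\supp^e f\in\ro(M)$ of a homeomorphism $f$ is the interior of the closure of the set of points that it moves.

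\begin{thm}\label{thm:main}
The group $\mH$ interprets $\HS(M)$ and each of the sorts $\HS_i(M)$ without parameters, by formulae that do not depend on $M$, on its dimension, or on $\mH$. In the resulting conservative expansion of $\mH$, the following predicates are definable with the same uniformity:
\begin{enumerate}
\item $t=s(j)$, for $s\in\HS_{i+1}(M)$, $t\in\HS_i(M)$ and $j\in\N$;
\item $t\in_i s$, meaning that $t\in\HS_i(M)$ is a term of $s\in\HS_{i+1}(M)$;
\item $\mult_{i,j,k}(s)$, meaning that $s\in\HS_1(M)$ and $s(i)s(j)=s(k)$;
\item $R(g,t)$, meaning that $g\in\mH$ and $t\in\HS_0(M)$ are the same homeomorphism;
\item $\supp^e t=U$, for $t\in\HS_0(M)$ and $U\in\ro(M)$.
\end{enumerate}
\end{thm}

With formulae depending on an upper bound for $\dim M$, this is Theorem~1.1 of~\cite{KN}. The key step there is the interpretation of sequences of points. We do not need that step, but we recover it as a byproduct.

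\begin{prop}\label{prop:seq}
The sort of sequences $\sigma$ of points of $M$, with the predicates $\sigma(j)=p$ and $p\in\sigma$, is interpretable in $\mH$ with the same uniformity.
\end{prop}

\subsection{Relation to earlier work}

The proof in~\cite{KN} stores each sequence of points geometrically. Dimension theory provides a cover of $M$ by boundedly many families of balls and half-balls. These are moved into a ``scratchpad'' and copied infinitely often, with one term of the sequence marked in each copy. The interval requires a different construction. Homeomorphisms are then obtained by imposing continuity, injectivity and surjectivity conditions on countable sets of pairs.

We construct just one dense sequence, and leave all storage to arithmetic. Since only density is required, the cover can be replaced by disjoint balls with dense union, on each of which we write down explicit maps. The boundary, the interval and the dimension then play no special role. The closed graph theorem takes care of continuity.

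From~\cite{KN} we keep the ideas of describing a homeomorphism by countably many pairs of points, of eliminating parameters by including them in the codes, and of reaching higher sorts by reindexing. Packings by balls are used in~\cite[Proposition~2.7]{KKN} to realize supports. Sequences lying in dense submanifolds, and homeomorphisms coded as closed graphs, occur in the work of Hanson, Koberda, de la Nuez Gonz\'alez and Rosendal~\cite{HKNR} on manifolds without boundary. Dimension-free interpretations of first order arithmetic and of word evaluation, for much smaller groups of homeomorphisms, are given in~\cite{KN2}.

\subsection{Organization of the paper}

Section~\ref{sec:background} contains two elementary lemmas and states Theorem~\ref{thm:input}, which is part of the background that~\cite{KN} imports from~\cite{KKN}. Section~\ref{sec:hs} deduces Theorem~\ref{thm:main} and Proposition~\ref{prop:seq}. A reader who grants that background may stop there. Section~\ref{sec:input} proves Theorem~\ref{thm:input} from Rubin's formula in all dimensions at once, including dimension one, which is not written out in~\cite{KKN}.

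\section{Background}\label{sec:background}

\subsection{Facts from the topology of manifolds}

Fix a metric on $M$, and write $M^\circ=M\setminus\partial M$. A \emph{ball} is a closed round ball in a coordinate chart of $M^\circ$. We identify its interior radially with $\R^d$, so that its center is $0$. For an open set $O\subseteq M$, let $\mI(O)$ be the group of homeomorphisms of $M$ that are isotopic to the identity through homeomorphisms fixing $M\setminus O$ pointwise.

Call a homeomorphism $u$ of $\R^d$ \emph{admissible} if $u(x)-\lambda x$ is bounded for some $\lambda>0$. In this case $u(x)/|u(x)|-x/|x|\to 0$ as $|x|\to\infty$. Thus $u$, acting on the interior $O$ of a ball, extends by the identity to a homeomorphism of $M$. By the Alexander trick, the extension lies in $\mI(O)$.

\begin{lemma}\label{lem:glue}
Let $O_0,O_1,\ldots$ be disjoint open sets with diameters tending to zero, and let $u_i\in\mI(O_i)$. The map that equals $u_i$ on each $O_i$ and is the identity elsewhere lies in $\Homeo_0(M)$.
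\end{lemma}

\begin{proof}
Run all the isotopies simultaneously. The resulting map $M\times[0,1]\to M$ is the uniform limit of the maps obtained by running finitely many of them, so it is continuous. At each time it is a bijection of the compact space $M$, hence a homeomorphism.
\end{proof}

\begin{lemma}\label{lem:pack}
Every nonempty open set $W\subseteq M$ contains disjoint balls $B_0,B_1,\ldots$ whose diameters tend to zero and whose union is dense in $W$.
\end{lemma}

\begin{proof}
Let $O_0,O_1,\ldots$ be a base of nonempty open sets for $W$. A nonempty finite union of disjoint balls is closed and not open, so it cannot fill $W$. We can therefore choose $B_i\subseteq W$ of diameter less than $2^{-i}$, disjoint from its predecessors, and inside $O_i$ if none of them meets $O_i$.
\end{proof}

\subsection{Facts about the first order theory}

From now on, \emph{definable} and \emph{interpretable} mean without parameters and by formulae independent of $M$, $d$ and $\mH$. An interpreted sort is a definable set of tuples, called \emph{codes}, modulo a definable equivalence relation. Adjoining such sorts and definable predicates gives a conservative expansion: every new formula translates into a formula of group theory about the codes.

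New sorts will usually arise as follows. Suppose that each member $c$ of a definable set determines a relation $X_c$ on sorts already interpreted, and that ``$y\in X_c$'' is definable in $(y,c)$. Then $X_c=X_{c'}$ is a definable equivalence relation, so the relations $X_c$ form an interpretable sort with definable membership.

\begin{thm}[See~\cite{KKN}]\label{thm:input}
The group $\mH$ interprets:
\begin{enumerate}
\item the algebra $\ro(M)$, with the action of $\mH$;
\item the points of $M$, with the action of $\mH$ and membership in regular open sets;
\item second order arithmetic $(\N,\mathcal P(\N),+,\times,<,\in)$;
\item the map $(g,n,x)\mapsto g^n(x)$ on $\mH\times\N\times M$.
\end{enumerate}
\end{thm}

Second order arithmetic supplies a definable bijection $\langle\cdot,\cdot\rangle\colon\N^2\to\N$, the set $\N^{<\N}$ of finite words, and quantification over functions between these countable sets. The variables $U,V,W$ will range over $\ro(M)$, which is a base for the topology of $M$.

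\section{Hereditarily sequential sets of homeomorphisms}\label{sec:hs}

\subsection{Defining a dense sequence}

Fix a unit vector $e\in\R^d$, and let $\tau(x)=x+e$.

\begin{lemma}\label{lem:walk}
There is an admissible homeomorphism $v$ of $\R^d$ such that the points $\tau^{-n}v^n(0)$, $n\in\N$, are dense in $\R^d$.
\end{lemma}

\begin{proof}
By walking to each rational point in turn, choose a dense sequence $q_0=0,q_1,q_2,\ldots$ with $|q_{n+1}-q_n|\leq 1/2$. Linear interpolation gives a $\frac12$--Lipschitz map $c\colon\R\to\R^d$ with $c(n)=q_n$ for $n\in\N$. The map $u(x)=x+c(x\cdot e)$ is the identity plus a contraction, so it is a homeomorphism of $\R^d$.

Let $v=u\tau u^{-1}$. It sends $u(x)$ to $u(x+e)$, so it moves points by at most $3/2$ and is admissible. Since $u(0)=0$, we have $v^n(0)=u(ne)=ne+q_n$. Hence $\tau^{-n}v^n(0)=q_n$.
\end{proof}

Call $a=(f,g,h,k)\in\mH^4$ a \emph{frame} if for each $i\in\N$ there is exactly one point $p=p_i$ such that
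\begin{equation}\label{eq:frame}
f(p)\neq p,\qquad k(p)=p,\qquad h(p)=f^i(p).
\end{equation}
A frame determines a sequence of points $(x^a_m)_{m\in\N}$ by the rule
\[x^a_{\langle i,n\rangle}=f^{-n}g^n(p_i).\]
By Theorem~\ref{thm:input}, the set of frames and the map $(a,m)\mapsto x^a_m$ are definable.

\begin{lemma}\label{lem:dense}
There is a frame whose sequence is dense in $M$.
\end{lemma}

\begin{proof}
Take the balls $B_j$ given by Lemma~\ref{lem:pack} for $W=M$. By Lemma~\ref{lem:glue}, there are $f,g,h,k\in\Homeo_0(M)$ which are the identity outside these balls, and which act on the interior of $B_j$ by
\[f=\tau,\qquad g=v,\qquad h=\tau^j,\qquad k(x)=x/2.\]
The first condition in~\eqref{eq:frame} says that $p$ is interior to some $B_j$. The second then says that $p$ is its center, and the third that $j=i$. So $(f,g,h,k)$ is a frame. By Lemma~\ref{lem:walk}, the closure of its sequence contains every $B_i$, and hence is $M$.
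\end{proof}

\subsection{Coding $\HS_0(M)$}

For a frame $a$ and a function $\alpha\colon\N\to\N$, let $\Gamma(a,\alpha)\subseteq M\times M$ be the set of subsequential limits of the sequence $(x^a_m,x^a_{\alpha(m)})$. Membership of $(y,z)$ in this set is defined by
\[(\forall U\ni y)(\forall V\ni z)(\forall n)(\exists m>n)\,[\,x^a_m\in U\wedge x^a_{\alpha(m)}\in V\,].\]
Call $(a,\alpha)$ \emph{good} if $\Gamma(a,\alpha)$ is the graph of a bijection of $M$. This is definable, since we can quantify over points.

\begin{lemma}\label{lem:graph}
If $(a,\alpha)$ is good, then $\Gamma(a,\alpha)$ is the graph of a homeomorphism. If the sequence of $a$ is dense, then every homeomorphism of $M$ has graph $\Gamma(a,\alpha)$ for some $\alpha$.
\end{lemma}

\begin{proof}
The set $\Gamma(a,\alpha)$ is closed, hence compact. If $(a,\alpha)$ is good, then both projections $\Gamma(a,\alpha)\to M$ are continuous bijections, hence homeomorphisms. This proves the first claim.

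Given $\phi\in\Homeo(M)$, choose $\alpha(m)$ so that $x^a_{\alpha(m)}$ is within $2^{-m}$ of $\phi(x^a_m)$. Along any subsequence on which $x^a_m\to y$, we have $x^a_{\alpha(m)}\to\phi(y)$. Such a subsequence exists for every $y$, because the sequence is dense and $M$ has no isolated points. Thus $\Gamma(a,\alpha)$ is the graph of $\phi$.
\end{proof}

\subsection{Interpreting $\HS(M)$ and its predicates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An element $s\in\HS_i(M)$ is the same thing as a family $(s_w)_{w\in\N^i}$ of homeomorphisms, where $s(j)_w=s_{jw}$. For $i=0$ the only index is the empty word, which we omit.

A code is a triple $(i,a,\beta)$, where $i\in\N$, $a$ is a frame, and $\beta\colon\N^{<\N}\times\N\to\N$ is a function such that $(a,\beta(w,\cdot))$ is good for every word $w$ of length $i$. The set of codes is definable. By Lemma~\ref{lem:graph}, a code determines an element $s\in\HS_i(M)$ by
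\begin{equation}\label{eq:eval}
s_w(y)=z\iff(y,z)\in\Gamma(a,\beta(w,\cdot)).
\end{equation}
Every $s$ has a code: take $a$ from Lemma~\ref{lem:dense}, and apply Lemma~\ref{lem:graph} to each $s_w$.

The relation~\eqref{eq:eval} is definable in $w,y,z$ and the code. Two codes determine the same element exactly when they have the same $i$ and give the same relation on $\N^i\times M\times M$. This interprets $\HS(M)$, and fixing $i$ defines $\HS_i(M)$ inside it. On the relevant sorts, the five predicates are
\begin{align*}
t=s(j)&\iff(\forall w\in\N^i)(\forall y)\ t_w(y)=s_{jw}(y),\\
t\in_i s&\iff(\exists j)\ t=s(j),\\
\mult_{i,j,k}(s)&\iff(\forall y)\ s_i(s_j(y))=s_k(y),\\
R(g,t)&\iff(\forall y)\ g(y)=t(y),\\
\supp^e t=U&\iff(\forall V)\,[\,U\subseteq V\leftrightarrow(\forall y\notin V)\ t(y)=y\,].
\end{align*}
The last line holds because $\supp^e t$ is the least regular open set containing all points moved by $t$.
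\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seq}]
Use as codes the pairs consisting of a frame $a$ and a function $\beta\colon\N^2\to\N$ such that $\sigma(j)=\lim_m x^a_{\beta(j,m)}$ exists for all $j$. Convergence is definable, so the set of codes and the two predicates are definable. By Lemma~\ref{lem:dense}, every sequence has a code.
\end{proof}

\section{Points, arithmetic, and Theorem~\ref{thm:input}}\label{sec:input}

This section is independent of Section~\ref{sec:hs}. We derive Theorem~\ref{thm:input} from the following result of Rubin~\cite{Rubin89,Rubin96}; see~\cite[Proposition~2.1]{BEM} for a short proof.

\begin{thm}[Rubin]\label{thm:rubin}
There is a formula $\varphi(f,g)$ in the language of groups with the following property. Let $G$ be a group of homeomorphisms of a Hausdorff space, such that every nonempty open set supports a nontrivial element of $G$. Then $G\models\varphi(f,g)$ if and only if $\supp^e f\subseteq\supp^e g$.
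\end{thm}

We also use two standard forms of homogeneity. If $O\subseteq M^\circ$ is open and connected, then $\mI(O)$ is transitive on $O$. For each $n$, the group $\Homeo_0(M)$ is transitive on the unordered $n$--element subsets of $M^\circ$. In both cases the orbits are open and the space acted upon is connected, also when $d=1$.

Several devices below have precedents. Detecting compact containment by compression goes back to Rubin, and is used in~\cite{KKN,KN2}. Those two papers obtain arithmetic by counting components, where we count points. Testing sequences by homeomorphisms that fix one subsequence and move another is a technique found in Rubin--Yomdin~\cite{RY}.

\subsection{Interpreting regular open sets}

Given a nonempty $W\in\ro(M)$, glue copies of $x\mapsto x/2$ over the balls of Lemma~\ref{lem:pack}. The result is an element of $\mH$ with extended support $W$. Thus Theorem~\ref{thm:rubin} applies, and it interprets $(\ro(M),\subseteq)$ as $\mH$ modulo equality of extended supports. The Boolean operations are definable from inclusion, and the action of $\mH$ is induced by conjugation.

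\subsection{Interpreting interior points}

Write $U\prec W$ if $\varnothing\neq U\subseteq W$ and, for every nonempty $V\subseteq U$, there is an $h\in\mH$ with $h(W)=W$ and $h(U)\subseteq V$. Choosing $V$ with $\cl V\subseteq U\cap M^\circ$, we see that
\begin{equation}\label{eq:prec}
U\prec W\quad\Longrightarrow\quad\cl U\subseteq W\cap M^\circ.
\end{equation}
For $g\in\mH$ and $U\in\ro(M)$, put
\[\mF(g,U)=\{W\mid k(U)\subseteq U\cap W\text{ for some $k\in\mH$ commuting with $g$}\}.\]
This family always contains $M$. Call it \emph{round} if for any two members $W,W'$ there is a member $V\prec W\cap W'$. Let $\mN_p$ be the family of regular open sets containing a point $p$.

\begin{lemma}\label{lem:interior}
The maximal elements among the round families $\mF(g,U)$ are exactly the families $\mN_p$ with $p\in M^\circ$.
\end{lemma}

\begin{proof}
Take a ball $B$ centered at $p$. In its interior $\R^d$, let $g(x)=x/2$ and $U=\{|x|<1\}$. Taking $k=g^n$ shows that $\mN_p\subseteq\mF(g,U)$. Conversely, if $k$ commutes with $g$ and $k(U)\subseteq U$, then $k(p)$ is a fixed point of $g$ in $U$, so $k(p)=p$. Hence $\mF(g,U)=\mN_p$. This family is round: given $W\in\mN_p$ we may take $B\subseteq W$, and then the admissible maps $x\mapsto\lambda x+b$ show that $U\prec W$.

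Now let $\mF$ be any round family. Its members have the finite intersection property, so their closures have a common point $p$. By roundness and~\eqref{eq:prec}, we get $p\in M^\circ$ and $\mF\subseteq\mN_p$. Since the families $\mN_p$ are pairwise incomparable, the lemma follows.
\end{proof}

Roundness and maximality are definable conditions on $(g,U)$. We have therefore interpreted $M^\circ$, with membership in regular open sets. The action is given by $\mN_{h(p)}=h(\mN_p)$.

\subsection{Interpreting arithmetic and exponentiation}

Call $A\subseteq M^\circ$ \emph{sparse} if it has no accumulation point in $M^\circ$. Such a set is countable. Choose disjoint balls centered at its points, with diameters tending to zero if $A$ is infinite. These balls are locally finite in $M^\circ$. Gluing copies of $x\mapsto x/2$ over them therefore gives an element of $\mH$ whose isolated fixed points in $M^\circ$ are exactly the points of $A$. So sparse sets form an interpretable sort, coded by those $g\in\mH$ whose isolated fixed points in $M^\circ$ form a sparse set.

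\smallskip
\noindent\textbf{Numbers.}
A sparse set $A$ is finite if and only if every nonempty $W$ contains $g(A)$ for some $g\in\mH$. Necessity follows from homogeneity. For sufficiency, take $W$ with $\cl W\subseteq M^\circ$ and use compactness. By homogeneity again, we can interpret $\N$ as the set of $\mH$--orbits of finite subsets of $M^\circ$. Cardinality is then definable, and $\leq$ and $+$ come from inclusion and disjoint union.

\smallskip
\noindent\textbf{Hitting times.}
For $g\in\mH$ and $x,y\in M^\circ$, let $r(g,x,y)$ be the least $r\in\N$ with $g^r(x)=y$, if there is one. This partial function is definable, because it is the least cardinality of a finite set $F\subseteq M^\circ$ such that
\[x\notin g(F)\qquad\text{and}\qquad\{x\}\cup g(F)\subseteq F\cup\{y\}.\]
Indeed, if $r$ exists then $x,g(x),\ldots,g^r(x)$ are distinct, and $F=\{g^j(x)\mid j<r\}$ works. Conversely, any such $F$ contains all points of the forward orbit of $x$ before its first visit to $y$. If there were no visit, then $x$ would be periodic with its orbit in $F$, contradicting $x\notin g(F)$.

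\smallskip
\noindent\textbf{Multiplication.}
The product $mn$ is the largest cardinality of a set
\[\{y\mid(\exists x\in F)\ r(g,x,y)<n\}=\bigcup_{j<n}g^j(F),\]
where $g\in\mH$ and $|F|=m$. The value $mn$ is attained in the interior of a ball, by $g=\tau$ and any $F$ of Euclidean diameter less than $1$.

\smallskip
\noindent\textbf{Subsets of $\N$.}
Let $(g,x,W)$ code the set of values $r(g,x,y)$ with $y\in W$. Every $S\subseteq\N$ has a code. In the interior of a ball, take $g=\tau$ and $x=0$, and let $W$ be the interior of the closure in $M$ of $\bigcup_{n\in S}\{y:|y-ne|<1/3\}$.

\smallskip
\noindent\textbf{Exponentiation.}
For $x,y\in M^\circ$, we have $g^n(x)=y$ if and only if either $n=r(g,x,y)$, or
\[n=r(g,x,y)+j\cdot\bigl(1+r(g,g(x),x)\bigr)\quad\text{for some }j\in\N.\]
Here an equation with an undefined term is false. The second alternative accounts for periodic points.

\subsection{Interpreting boundary points}

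An infinite sparse set has accumulation points in $M$, all lying in $\partial M$. Call it \emph{convergent} if it has only one, its \emph{limit}. Every boundary point is the limit of a convergent set.

\begin{lemma}\label{lem:boundary}
An infinite sparse set $A$ is convergent if and only if, for all infinite $B,C\subseteq A$, there is an $h\in\mH$ such that $h(B)\cap B$ and $h(B)\cap C$ are both infinite.
\end{lemma}

\begin{proof}
Suppose $A$ has distinct accumulation points $p$ and $q$. Choose $B,C\subseteq A$ converging to $p$ and $q$ respectively. Since $h(B)$ converges to $h(p)$, the two conditions would force $h(p)=p$ and $h(p)=q$.

Suppose instead that $A$ converges to $p$, and take a half-space chart with $p$ at the origin. Both $B$ and $C$ converge to $p$. We may therefore choose radii $t_j$ decreasing to zero such that each shell
\[O_j=\{x\in M^\circ\mid t_{j+1}<|x|<t_j\}\]
contains points $b_j\in B$ and $c_j\in C$. These shells are connected, also when $d=1$. By homogeneity and Lemma~\ref{lem:glue}, some $h\in\mH$ sends $b_j$ to $c_j$ for all even $j$ and fixes $b_j$ for all odd $j$.
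\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:input}]
It remains to adjoin the boundary points. Subsets and $\mH$--translates of sparse sets are sparse, so convergence is definable by Lemma~\ref{lem:boundary}. Two convergent sets have the same limit exactly when their union is convergent. This interprets $\partial M$, and hence the disjoint union $M=M^\circ\sqcup\partial M$.

A boundary point $p$ lies in $W\in\ro(M)$ if and only if every convergent set with limit $p$ meets $W$. Indeed, if $p\notin W$, then regularity puts $p$ in the closure of the open set $M\setminus\cl W$, so $p$ is a limit of points of $M^\circ\setminus W$.

Finally, for arbitrary $p,q\in M$, continuity gives
\[g^n(p)=q\iff(\forall U\ni p)(\forall V\ni q)(\exists x\in U\cap M^\circ)\ g^n(x)\in V.\]
This defines exponentiation on all of $M$, and the case $n=1$ defines the action.
\end{proof}

\end{document}
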